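\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\gpr}{g_\mathrm{prod}}
\newcommand{\gr}{g_\mathrm{round}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\scal}{\mathrm{scal}}
\renewcommand{\H}{\mathbb H}
\renewcommand{\S}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\Dir}{\mathsf D}
\newcommand{\Neu}{\mathsf N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prob}{Singular Yamabe Problem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Periodic solutions to the singular Yamabe problem]{Scalar curvatures of periodic solutions to the singular Yamabe problem on spheres}
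\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $1\leq k<(m-2)/2$, we find periodic solutions to the singular Yamabe problem on $\S^m\setminus\S^k$ whose volume-normalized scalar curvatures are dense in an interval with endpoint $(m-2k-2)(m-1)$, the scalar curvature of the trivial solution. Accumulation at this value was previously known for $k=1$, by a method that Mostow rigidity rules out for $k\geq2$. If $k=1$, every value in such an interval is attained by uncountably many solutions, while if $k\geq2$ only countably many values occur. A step in the proof is that no positive number is a Laplace eigenvalue of all compact hyperbolic orbifolds of a given dimension.
\end{abstract}

\maketitle

\section{Introduction}

By the solution of the Yamabe problem, every conformal class on a closed manifold of dimension $m\geq3$ contains a metric of constant scalar curvature. Once a closed set is removed from the manifold, one can look for such metrics that place this set at infinite distance:

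\begin{prob}
Given a closed subset $\Lambda$ of a closed Riemannian manifold $(M,g)$, find the complete metrics of constant scalar curvature in the conformal class of $g$ on $M\setminus\Lambda$.
\end{prob}

We are concerned with positive scalar curvature on the round sphere $(\S^m,\gr)$. In this case, Schoen and Yau \cite{sy} showed that the dimension of $\Lambda$ is at most $(m-2)/2$. Solutions for large classes of singular sets were constructed by Schoen \cite{schoen}, Mazzeo and Smale \cite{ms}, and Mazzeo and Pacard \cite{mp}.

The model case is a round subsphere $\Lambda=\S^k$. Its complement is conformal to $\S^{m-k-1}\times\H^{k+1}$, and the product metric $\gpr$ is the \emph{trivial solution}, with scalar curvature
\[
\scal_{m,k}=(m-2k-2)(m-1).
\]
A solution is \emph{periodic} if it is lifted from $\S^{m-k-1}\times\Sigma$, where $\Sigma$ is a closed hyperbolic manifold. As in \cite{bps}, we scale each periodic solution so that it has the same volume as $\gpr$ on this quotient. Its scalar curvature is then an invariant of its homothety class, see Lemma~\ref{lem:invariant}.

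Bettiol, Piccione and Santoro \cite{bps} proved that for $k=1$ and $m\geq5$ there are uncountably many branches of periodic solutions with scalar curvature arbitrarily close to $\scal_{m,1}$. These bifurcate along paths of hyperbolic surfaces, and by Mostow rigidity there are no such paths if $k\geq2$. Later, Bettiol and Piccione \cite{bp} obtained infinitely many periodic solutions for all $k<(m-2)/2$, and Andrade, Case, Piccione and Wei \cite{acpw} proved that infinitely many of them are pairwise nonhomothetic. Those solutions are Yamabe minimizers on a tower of coverings. By Aubin's inequality their scalar curvatures are $O(\Vol(\Sigma)^{-2/m})$, so they tend to $0$, rather than to $\scal_{m,k}$.

In this paper we show that scalar curvatures accumulate at $\scal_{m,k}$ for every $k$ in this range, and indeed at every point of an interval.

\begin{mainthm}
For all $1\leq k<(m-2)/2$, there exist infinitely many pairwise nonhomothetic periodic solutions on $\S^m\setminus\S^k$ with scalar curvature arbitrarily close to $(m-2k-2)(m-1)$. More precisely, there are nonempty open intervals $I_0,I_1\subset(0,\infty)$, having respectively $0$ and $\scal_{m,k}$ as an endpoint, such that:
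\begin{itemize}
\item[(i)] the scalar curvatures of periodic solutions are dense in $I_0\cup I_1$;
\item[(ii)] if $k=1$, every number in $I_0\cup I_1$ is the scalar curvature of uncountably many pairwise nonhomothetic periodic solutions;
\item[(iii)] if $k\geq2$, the set of scalar curvatures of all periodic solutions is countable.
\end{itemize}
\end{mainthm}

The upper bound on $k$ is sharp: if $k\geq(m-2)/2$, then $\scal_{m,k}\leq0$, and the maximum principle shows that $\gpr$ is the only periodic solution. By (iii), statement (ii) fails for every $k\geq2$. For $k\geq2$, we prove convergence of the scalar curvatures, but not of the metrics themselves, see Remark~\ref{rem:open}.

The proof has a variational part and a spectral part. If the product metric is a nondegenerate critical point of the energy on some compact quotient, then the sublevel sets on one side of its level have nontrivial homology. By Smith theory, this persists at the same energy \emph{per unit volume} on a tower of coverings. On the other hand, adding a bump function kills all homology at a cost that does not depend on the covering. Critical values must therefore occur at bounded distances from each other, in a range whose length is proportional to the volume. Both ideas have counterparts in Hamiltonian dynamics, in Usher's bound on boundary depth \cite{usher} and in Shelukhin's use of the Smith inequality \cite{shelukhin}.

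Nondegeneracy requires a compact quotient of $\H^{k+1}$ on which $m-2k-2$ is not an eigenvalue. For surfaces, this was deduced in \cite{bps} from a theorem of Wolpert on pinching. In higher dimensions nothing can be deformed. We glue instead chains of mirror images of one hyperbolic manifold to another, and regard the lengths of these chains as parameters. The eigenvalue problem extends holomorphically to noninteger lengths, where a perturbation argument applies, and Carlson's theorem brings us back to integers.

Section~\ref{sec:spec} proves the spectral result (Theorem~\ref{thm:avoid}). Section~\ref{sec:var} contains the variational arguments, with $\S^{m-k-1}$ replaced by any closed manifold for which the product has constant positive scalar curvature. The Main Theorem is deduced in Section~\ref{sec:proof}.

\section{Spectrum of hyperbolic manifolds}\label{sec:spec}

Fix $d\geq2$ and $\lambda>0$. A \emph{block} is a compact connected hyperbolic $d$-manifold $\Sigma$ with totally geodesic, possibly empty, boundary. We write $\spec(\Sigma)$ for the spectrum of the Laplacian $\Delta\geq0$ with Neumann boundary conditions. This is the spectrum of the orbifold obtained by regarding $\partial\Sigma$ as a mirror. Set
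\[
q(\phi,\psi)=\int\big(\langle\nabla\phi,\nabla\psi\rangle-\lambda\phi\psi\big).
\]
Suppose that some boundary components are declared \emph{free}. A \emph{$\lambda$-function} is a function $\phi\in H^1(\Sigma)$ with $q(\phi,\psi)=0$ for all $\psi\in H^1(\Sigma)$ that vanish on the free components. Thus $\Delta\phi=\lambda\phi$, with Neumann conditions on the remaining components. On each free component $F$, it has \emph{Cauchy data} $(\phi,\partial_\nu\phi)\in H^{1/2}(F)\times H^{-1/2}(F)$.

We repeatedly use unique continuation: a solution of $\Delta\phi=\lambda\phi$ with zero Cauchy data on one boundary component vanishes, because its extension by zero across that component is again a solution, hence real-analytic.

\subsection{Chains of mirror images}
Let $Y$ be a block with distinct boundary components $F$ and $F'$. Its double $B$ along $F'$ contains two copies $F^-,F^+$ of $F$, which we declare free. The \emph{chain} $B^n$ associated to $(Y,F,F')$ consists of $n$ copies of $B$, with $F^+$ in each copy glued to $F^-$ in the next. In this subsection, Cauchy data $(x^\pm,y^\pm)$ on $F^\pm$ are taken with respect to the normal that points inward on $F^-$ and outward on $F^+$.

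The next result separates variables on $B$, up to a finite-dimensional part. The use of a reflection symmetry to reduce a periodic problem to a linear pencil on a cross-section follows Friedlander \cite{friedlander}.

\begin{proposition}\label{prop:modes}
There exist $r\geq0$, a symplectic $2r\times2r$ matrix $T$, numbers $z_j\in(-1,1)\setminus\{0\}$ with $\sum_{j\geq1}|z_j|<\infty$, and an isomorphism
\[
H^{1/2}(F)\to\R^r\oplus\ell^2,\qquad x\mapsto(x_0;x_1,x_2,\dots),
\]
with the following property. Using the dual coordinates on $H^{-1/2}(F)$, the pairs $(x^\pm,y^\pm)$ are the Cauchy data of a $\lambda$-function on $B$ if and only if $(x_0^+,y_0^+)=T(x_0^-,y_0^-)$ and, for all $j\geq1$,
\begin{equation}\label{eq:modes}
x_j^+-y_j^+=z_j(x_j^--y_j^-),\qquad x_j^-+y_j^-=z_j(x_j^++y_j^+).
\end{equation}
\end{proposition}

\begin{proof}
Even and odd functions on $B$ correspond to the spaces $V_0=H^1(Y)$ and $V_1=\{\phi\in H^1(Y):\phi|_{F'}=0\}$. We diagonalize these two problems simultaneously.

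\emph{Step 1: A pencil of forms.} The subspace of $V_i$ of functions vanishing on $F$ splits $L^2$-orthogonally as $U_i\oplus V_i^+$. Here $U_i$ is spanned by the finitely many eigenfunctions of this boundary problem with eigenvalue $\leq\lambda$, and $q$ is coercive on $V_i^+$. Let $W_i$ be the $q$-orthogonal complement of $V_i^+$ in $V_i$. Then $V_i=W_i\oplus V_i^+$, and the trace $W_i\to H^{1/2}(F)$ is onto, with kernel $U_i$. Each $\phi\in W_i$ satisfies $(\Delta-\lambda)\phi\in U_i$, with homogeneous boundary conditions away from $F$. Define
\[
W=\{w=(\phi_0,\phi_1)\in W_0\times W_1:\phi_0|_F=\phi_1|_F\},\qquad q_i(w,w')=q(\phi_i,\phi_i').
\]
The trace $W\to H^{1/2}(F)$ is onto, with kernel $U=U_0\oplus U_1$. The projection $W\to W_i$ is onto, with finite-dimensional kernel $U_{1-i}$, so $q_i$ is the sum of a coercive form and a compact form.

By Green's formula,
\[
(q_1-q_0)(w,w')=q(\phi_1-\phi_0,\phi_0')+q(\phi_1,\phi_1'-\phi_0')
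\]
differs from $-\int_{F'}\phi_0'\,\partial_\nu\phi_1$ by a form of finite rank. Elliptic regularity shows that $w\mapsto\partial_\nu\phi_1|_{F'}$ is continuous into $C^\infty(F')$, so $q_1-q_0$ is of trace class. Moreover, its kernel is trivial. Indeed, if $w$ is in the kernel, testing against $U$ gives $\Delta\phi_i=\lambda\phi_i$, and testing against $W$ then shows that $\phi_0$ and $\phi_1$ have the same Cauchy data on $F$. Hence $\phi_0=\phi_1$. This function has zero Cauchy data on $F'$, so $w=0$.

\emph{Step 2: A nondegenerate member.} Let $P_t$ be the Fredholm operator representing $q_t=(1-t)q_0+tq_1$. We claim that $P_t$ is invertible for some $t\in(0,1)$. If not, on an interval where $\dim\ker P_t$ is minimal we can choose $0\neq w_t\in\ker P_t$ continuously. For $s\neq t$, both $q_s$ and $q_t$ vanish on $(w_s,w_t)$, so $q_0(w_s,w_t)=0$. By continuity this also holds for $s=t$. Thus $q_0$ vanishes on the span of the $w_t$, which must then be finite-dimensional. But $P_1-P_0$ is injective and $(P_1-P_0)^{-1}P_0w_t=-tw_t$, so the $w_t$ are linearly independent, a contradiction.

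\emph{Step 3: Diagonalization.} Fix such a $t$, and let $\kappa<\infty$ be the negative index of $q_t$. The operator $K=P_t^{-1}(P_1-P_0)$ is injective, of trace class, and $q_t$-self-adjoint. Pontryagin's theorem \cite[Ch.~IX]{bognar} states that a bounded self-adjoint operator on a complex Pontryagin space of index $\kappa$ has a nonpositive invariant subspace of dimension $\kappa$. Apply it to the complexification of $K$. The eigenvalues on this subspace are nonzero, so their moduli exceed some $\varepsilon\in(0,\frac12)$.

Let $W=W'\oplus W''$ be the Riesz decomposition corresponding to the parts of the spectrum of $K$ with modulus $>\varepsilon$ and $\leq\varepsilon$. It is orthogonal for $q_t$, hence for
\[
q_0=q_t\big((1-tK)\,\cdot\,,\cdot\big)\quad\text{and}\quad q_1=q_t\big((1+(1-t)K)\,\cdot\,,\cdot\big).
\]
The space $W'$ is finite-dimensional and $q_t$-nondegenerate, and its complexification contains a nonpositive subspace of dimension $\kappa$. So its index is $\kappa$, and $q_t$ is a Hilbert inner product on $W''$. Also $U\subset W'$, since $U_1\subset\ker q_0$ and $U_0\subset\ker q_1$ consist of eigenvectors of $K$ with eigenvalues of modulus $>1$.

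Diagonalize $K$ on $W''$. After rescaling the eigenvectors, we obtain a Riesz basis $\{e_j\}$ of $W''$, orthogonal for $q_0$ and $q_1$, with
\[
q_0(e_j,e_j)=a_j,\qquad q_1(e_j,e_j)=a_j^{-1},\qquad 0<a_j\neq1,\qquad \textstyle\sum|a_j-1|<\infty.
\]
Set $z_j=(1-a_j)/(1+a_j)$ and $r=\dim W'/U$. The trace identifies $H^{1/2}(F)$ with $(W'/U)\oplus W''\cong\R^r\oplus\ell^2$.

\emph{Step 4: Cauchy data.} A pair $(x,y)$ is the Cauchy data on $F^+$ of an even ($i=0$) or odd ($i=1$) $\lambda$-function if and only if some $w\in W$ with trace $x$ satisfies $q_i(w,w')=\langle w'|_F,y\rangle$ for all $w'\in W$. This condition splits along $W'\oplus W''$. On $W''$ it reads $y_j=a_jx_j$ in the even case and $y_j=a_j^{-1}x_j$ in the odd case, and sums of such data are exactly the solutions of \eqref{eq:modes}.

The space $\{w\in W':q_i(w,U)=0\}$ has dimension at least $r+\dim U_{1-i}$. By unique continuation, the map from it to Cauchy data has kernel $U_{1-i}$. Hence each parity contributes at least $r$ dimensions, and the possible $\big((x_0^-,y_0^-),(x_0^+,y_0^+)\big)$ form a subspace of $\R^{2r}\times\R^{2r}$ of dimension at least $2r$. By unique continuation it projects injectively to both factors. It is therefore the graph of an invertible matrix $T$, which is symplectic by Green's formula.
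\end{proof}

It follows that $(x,y)$ is the Cauchy data on the first end of $B^n$ of a $\lambda$-function with the Neumann condition on the last end if and only if
\begin{equation}\label{eq:chain}
T^n(x_0,y_0)\in\R^r\oplus0\quad\text{and}\quad x_j+y_j=z_j^{2n}(x_j-y_j)\ \text{ for all } j\geq1.
\end{equation}

\subsection{Incompatible blocks}
We shall use the following consequence of the Borel Density Theorem, see \cite{morris}:
\begin{itemize}
\item[(B)] A closed subgroup $G\subset\Iso(\H^d)$ that contains an infinite normal subgroup $\Gamma'$ of a lattice is either discrete or transitive on $\H^d$.
\end{itemize}
Indeed, $\mathfrak{so}(d,1)$ is simple, so the Zariski closure of $\Gamma'$ contains the identity component of $\Iso(\H^d)$, and the Lie algebra of $G$ is then an ideal.

The construction below, which cuts an arithmetic manifold along prescribed hypersurfaces, is of the kind used by Gromov and Piatetski-Shapiro \cite{gps}, Agol, and Belolipetsky and Thomson \cite{bt}.

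\begin{lemma}\label{lem:blocks}
There exist a block $Y$ with distinct boundary components $F_0,F_1$, and a block $Z$ with distinct boundary components $F_0,F_1,F_2$, where equally named components are identified by isometries, with the following property. Let $\phi$ be a $\lambda$-function on $Z$, with $F_0,F_1,F_2$ free. If its Cauchy data on $F_0$ satisfy $x_j=y_j=0$ for all $j\geq1$, in the coordinates given by Proposition~\ref{prop:modes} for $(Y,F_0,F_1)$, then $\phi=0$.
\end{lemma}

\begin{proof}
Use the hyperboloid model of $\H^d$ for the form $-\sqrt2X_0^2+X_1^2+\dots+X_d^2$. Choose five half-spaces, bounded by hyperplanes $H_i=e_i^\perp$, $0\leq i\leq4$, and a point $o$ outside their closures. We require the half-spaces to be at positive distance from each other, except that $H_3$ and $H_4$ cross. These conditions are open, so we may take $e_i\in\Z[\sqrt2]^{d+1}$. Only finitely many angles in $\pi\Q\cap(0,\pi)$ have squared cosine in $\Q(\sqrt2)$, so we may also assume that the angle between $H_3$ and $H_4$ is not in $\pi\Q$.

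Let $\Gamma$ be the group of isometries with entries in $\Z[\sqrt2]$ that are congruent to the identity modulo a large integer $L$. It is a torsion-free cocompact lattice \cite{morris}. For a fixed $e\in\Z[\sqrt2]^{d+1}$ and $\gamma\in\Gamma$, the number $\langle\gamma e_i-e_i,e\rangle$ lies in $L\Z[\sqrt2]$. Its Galois conjugate is bounded independently of $\gamma$ and $L$, because the conjugate form is positive definite. So this number is either zero or at least $cL^2$ in absolute value, for some $c>0$. If it vanishes for $e=e_i$, then $\gamma e_i=e_i$, by the equality case of the Cauchy--Schwarz inequality for the conjugate form.

Taking $e=e_j$, we see that for large $L$ the $H_i$ project to closed, embedded, two-sided hypersurfaces of $\H^d/\Gamma$, which are pairwise disjoint except for the last two. Taking for $e$ the coordinate vectors, we see that all translates $\gamma H_i\neq H_i$ are far from $o$. Cut $\H^d/\Gamma$ along the hypersurfaces with $i=0,1,3$, and let $Y$ be the component containing the image of $o$. Define $Z$ likewise, using $i=0,1,2,4$. Their universal coverings are convex sets $\widetilde Y,\widetilde Z\subset\H^d$ that contain $o$ and have the corresponding $H_i$ among their faces. In each block, let $F_i$ be the boundary component covered by $H_i$.

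Let $\phi$ be as in the statement. Applying all positive and negative powers of $T$ to $(x_0,y_0)$, we obtain a Neumann solution of $\Delta w=\lambda w$ on the doubly infinite chain associated to $(Y,F_0,F_1)$, whose restriction to one copy of $Y$ has the same Cauchy data on $F_0$ as $\phi$. Let $\Gamma_Y$ be the lattice generated by $\pi_1(Y)$ and the reflections in the faces of $\widetilde Y$. The infinite chain is $\H^d/\Gamma'$, where $\Gamma'$ is the kernel of the homomorphism $\Gamma_Y\to\Z_2*\Z_2$ that sends the reflections over $F_0$ and $F_1$ to the two generators, and is trivial on $\pi_1(Y)$ and on the remaining face reflections. Thus $w$ lifts to a $\Gamma'$-invariant solution on $\H^d$. In particular, it is invariant under the reflection in $H_3$.

By unique continuation from $H_0$, this solution agrees on $\widetilde Z$ with the lift of $\phi$. So its normal derivative vanishes on $H_4$, and it is also invariant under the reflection in $H_4$. The stabilizer of $w$ then contains a rotation of infinite order, and is not discrete. By (B), $w$ is constant. Since $\lambda>0$, we get $w=0$, and hence $\phi=0$.
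\end{proof}

\subsection{Avoiding eigenvalues}
We can now prove the main result of this section.

\begin{theorem}\label{thm:avoid}
For all $d\geq2$ and $\lambda>0$, there exists a $d$-dimensional block $\Sigma$, with at least two boundary components, such that $\lambda\notin\spec(\Sigma)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Chains of noninteger length.} Take $Y$ and $Z$ from Lemma~\ref{lem:blocks}, and let $B,r,T,z_j$ be associated to $(Y,F_0,F_1)$. By simultaneous Diophantine approximation, there is an integer $l\geq1$ such that all eigenvalues of $T^l$ have argument less than $1/(r+1)$ in absolute value. Let $A$ be the principal logarithm of $T^l$. It is real, and $e^{sA}$ is symplectic for real $s$. For $\operatorname{Re}s>\frac12$, define
\[
b_s(x,y)=\Big(\mathrm{pr}_2\,e^{sA}(x_0,y_0);\ \big(x_j+y_j-|z_j|^{2ls}(x_j-y_j)\big)_{j\geq1}\Big),
\]
where $\mathrm{pr}_2$ is the projection onto the last $r$ coordinates. By \eqref{eq:chain}, if $s$ is a positive integer, imposing $b_s=0$ on the outward Cauchy data on $F_0\subset\partial Z$ amounts to attaching the chain $B^{ls}$, with the Neumann condition on its last end. Until Step 5, all parameters are real.

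Let $Y^*=Z\cup_{F_0}B^l$, and let $r^*$ be the integer given by Proposition~\ref{prop:modes} for $(Y^*,F_1,F_2)$. Set $\nu=2r^*$ and $n=\nu^2+1$. Let $J$ be the chain of length $n$ associated to $(Z,F_1,F_2)$. It contains $2n$ copies of $F_0$, which we call \emph{ports}. Let $\mathcal S\subset H^1(J)$ be the Hilbert space of $\lambda$-functions on $J$, with the ports and the first end free. For $\phi\in\mathcal S$, write $(x^a,y^a)$ for the outward Cauchy data on the $a$-th port, and $(\Dir\phi,\Neu\phi)$ for those on the first end. Given $\bs=(s_1,\dots,s_{2n})$, set
\[
\mathcal B_\bs\phi=\big(b_{s_a}(x^a,y^a)\big)_a,\qquad \mathcal S_\bs=\ker\mathcal B_\bs,\qquad Q(\phi,\psi)=\langle\Dir\phi,\Neu\psi\rangle,
\]
and $Q(\phi)=Q(\phi,\phi)$. Consider the bounded operators
\begin{gather*}
\mathcal N_\bs=(\mathcal B_\bs,\Neu),\qquad \mathcal D_\bs=(\mathcal B_\bs,\Dir),\\
\mathcal G_{\bs,\bs'}(\phi,\psi)=(\mathcal B_\bs\phi,\ \mathcal B_{\bs'}\psi,\ \Dir\phi-\Dir\psi,\ \Neu\phi+\Neu\psi),
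\end{gather*}
which depend smoothly on the parameters. For integer parameters, $\ker\mathcal G_{\bs,\bs'}$ is the Neumann $\lambda$-eigenspace of the block obtained by gluing two copies of $J$ along their first ends and attaching the corresponding chains to the $4n$ ports. This block has at least two boundary components. So it suffices to find positive integer parameters for which $\mathcal G_{\bs,\bs'}$ is injective.

Green's formula on $J$ gives, for $\phi\in\mathcal S$,
\begin{equation}\label{eq:garding}
\|\phi\|_{H^1}^2+\sum_{a}\sum_{j\geq1}\frac{1-|z_j|^{2ls_a}}{1+|z_j|^{2ls_a}}\,(x^a_j)^2=Q(\phi)+R(\phi)+O\big(\|\phi\|_{H^1}\|\mathcal B_\bs\phi\|\big),
\end{equation}
where $R(\phi)=(\lambda+1)\|\phi\|_{L^2}^2+\sum_ax_0^a\cdot y_0^a$ is weakly sequentially continuous. We shall use three facts.
\begin{itemize}
\item[(a)] The operators $\mathcal N_\bs$, $\mathcal D_\bs$ and $\mathcal G_{\bs,\bs'}$ have closed range and finite-dimensional kernel. Indeed, by \eqref{eq:garding}, a weakly null sequence whose images tend to zero tends to zero. For $\mathcal G_{\bs,\bs'}$, this uses the identity
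\begin{equation}\label{eq:match}
Q(\phi)+Q(\psi)=\langle\Dir\phi-\Dir\psi,\Neu\phi\rangle+\langle\Dir\psi,\Neu\phi+\Neu\psi\rangle.
\end{equation}
\item[(b)] If $\bs_i\to\bs$ and $\phi_i\in\mathcal S_{\bs_i}$ converge weakly to $\phi$, then $\phi\in\mathcal S_\bs$ and $Q(\phi)\leq\liminf Q(\phi_i)$, by \eqref{eq:garding} and Fatou's lemma.
\item[(c)] The form $Q$ is symmetric on $\mathcal S_\bs$, by Green's formula and because $e^{sA}$ is symplectic. Hence $\ker\mathcal N_\bs$ and $\ker\mathcal D_\bs$ are $Q$-orthogonal to all of $\mathcal S_\bs$.
\end{itemize}

\emph{Step 2: Positivity in bounded codimension.} For $\bs=\mathbf1=(1,\dots,1)$, attaching the chains to $J$ produces the chain of length $n$ associated to $(Y^*,F_1,F_2)$. Let $\mathcal S^+\subset\mathcal S$ be the closed subspace on which the $\R^{r^*}$-components of $\Dir\phi$ and $\Neu\phi$ vanish. It has codimension at most $\nu$. Set $\mathcal S_\bs^+=\mathcal S^+\cap\mathcal S_\bs$.

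If $\phi\in\mathcal S^+_{\mathbf1}$, then by \eqref{eq:chain} for $Y^*$, where $y=-\Neu\phi$, each coordinate of $\Neu\phi$ is a positive multiple of the same coordinate of $\Dir\phi$. Together with unique continuation, this shows that $Q(\phi)>0$ unless $\phi=0$. We claim that, for all $\bs$ in an open neighborhood $\mathcal U$ of $\mathbf1$,
\begin{equation}\label{eq:positive}
Q>0\quad\text{on }\mathcal S_\bs^+\setminus\{0\}.
\end{equation}
Otherwise, there are $\bs_i\to\mathbf1$ and unit vectors $\phi_i\in\mathcal S^+_{\bs_i}$ with $Q(\phi_i)\leq0$. By \eqref{eq:garding} we have $R(\phi_i)\geq1$, so a weak limit $\phi\in\mathcal S_{\mathbf1}^+$ is nonzero. By (b), $Q(\phi)\leq0$, which is impossible. In particular, $\ker\mathcal N_\bs$ and $\ker\mathcal D_\bs$ have dimension at most $\nu$ for $\bs\in\mathcal U$.

\emph{Step 3: Choice of a direction.} Fix $\bs\in\mathcal U$ that minimizes $\dim\ker\mathcal N_\bs+\dim\ker\mathcal D_\bs$. By (a), both dimensions are upper semicontinuous. They are thus constant near $\bs$, where the kernels form smooth vector bundles. Fix smooth local trivializations. Given $\xi\in\R^{2n}$, these extend $u\in\ker\mathcal N_\bs$ and $v\in\ker\mathcal D_\bs$ to curves
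\[
u_\tau\in\ker\mathcal N_{\bs+\tau\xi},\qquad v_\tau\in\ker\mathcal D_{\bs+\tau\xi},
\]
whose derivatives $\dot u,\dot v\in\mathcal S$ at $\tau=0$ are bilinear in $(\xi,u)$ and $(\xi,v)$.

Choose linear subspaces $\mathcal P\subset H^{1/2}(F_1)$ and $\mathcal P'\subset H^{-1/2}(F_1)$ of codimension at most $\nu$, not necessarily closed, such that
\[
\mathcal P\cap\Dir(\mathcal S_\bs)=\Dir(\mathcal S_\bs^+),\qquad \mathcal P'\cap\Neu(\mathcal S_\bs)=\Neu(\mathcal S_\bs^+).
\]
The requirement that
\begin{equation}\label{eq:direction}
\Dir\dot u\in\mathcal P\ \text{ and }\ \Neu\dot v\in\mathcal P'\quad\text{for all }u\in\ker\mathcal N_\bs,\ v\in\ker\mathcal D_\bs
\end{equation}
imposes at most $2\nu^2<2n$ linear conditions on $\xi$. Fix $\xi\neq0$ satisfying them.

\emph{Step 4: Injectivity for real parameters.} We claim that $\mathcal G_\tau:=\mathcal G_{\bs+\tau\xi,\bs}$ is injective for small $\tau\neq0$. Suppose instead that $\ker\mathcal G_\tau$ contains a unit vector $(\phi,\psi)$ for a sequence of nonzero $\tau\to0$; we omit the index of the sequence. The kernel of $\mathcal G_0$ consists of the pairs $(u+v,u-v)$, with $u$ and $v$ as above. So we can write
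\[
(\phi,\psi)=(u_\tau+v_\tau,\,u-v)+\tau(\alpha,\beta),\qquad(\alpha,\beta)\perp\ker\mathcal G_0,
\]
with $u,v$ bounded. Then $\alpha\in\mathcal S_{\bs+\tau\xi}$, $\beta\in\mathcal S_\bs$, and
\[
\Dir(\beta-\alpha)=\tau^{-1}\Dir(u_\tau-u),\qquad \Neu(\alpha+\beta)=-\tau^{-1}\Neu(v_\tau-v).
\]
Thus $\mathcal G_\tau(\alpha,\beta)$ is bounded, and so is $(\alpha,\beta)$, by (a). Moreover, (c) and \eqref{eq:match} give
\[
\tau^2\big(Q(\alpha)+Q(\beta)\big)=Q(\phi)+Q(\psi)=0.
\]
Pass to a subsequence along which $u,v$ converge and $\alpha,\beta$ converge weakly, and denote the limits by the same letters. Then $(u,v)\neq0$ and, by (b), $\alpha,\beta\in\mathcal S_\bs$ satisfy
\[
\Dir(\beta-\alpha)=\Dir\dot u,\qquad\Neu(\alpha+\beta)=-\Neu\dot v,\qquad Q(\beta-\alpha)+Q(\alpha+\beta)\leq0.
\]
By \eqref{eq:direction}, there are $\omega,\omega'\in\mathcal S_\bs^+$ with $\beta-\alpha-\omega\in\ker\mathcal D_\bs$ and $\alpha+\beta-\omega'\in\ker\mathcal N_\bs$. By (c), $Q(\omega)+Q(\omega')\leq0$, so $\omega=\omega'=0$ by \eqref{eq:positive}. Therefore $\Dir\dot u=0$ and $\Neu\dot v=0$. Since also $\Neu\dot u=0$ and $\Dir\dot v=0$, unique continuation gives $\dot u=\dot v=0$.

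Now differentiate $\mathcal B_{\bs+\tau\xi}u_\tau=0$ at $\tau=0$, and look at a port with $\xi_a\neq0$. Since $0<|z_j|<1$, the Cauchy data of $u$ satisfy $x_j^a-y_j^a=0$ for all $j\geq1$. The equation $\mathcal B_\bs u=0$ then gives $x_j^a=y_j^a=0$. By Lemma~\ref{lem:blocks}, $u$ vanishes on the copy of $Z$ containing this port, hence on $J$. In the same way $v=0$. This contradiction proves the claim.

\emph{Step 5: Return to integers.} Write $\sigma=(\bs,\bs')$ for the $4n$ parameters, and complexify all spaces. By Step 4 and (a), some $\mathcal G_{\sigma_*}$ has a bounded left inverse $\mathcal L$. Since $\sum|z_j|<\infty$, the operator $\mathcal L\mathcal G_\sigma-1=\mathcal L(\mathcal G_\sigma-\mathcal G_{\sigma_*})$ is a holomorphic function of $\sigma\in\{\operatorname{Re}s>\frac12\}^{4n}$ with values in the trace class. Thus the Fredholm determinant $\delta(\sigma)=\det(\mathcal L\mathcal G_\sigma)$ is holomorphic, and $\delta(\sigma_*)=1$.

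Fix all coordinates of $\sigma$ but one, denoted $s$. Then $\mathcal L\mathcal G_\sigma-1=K_1+K_2$, where $K_1$ is bounded in trace norm, and $K_2$ has rank at most $r$ and norm $O(\|e^{sA}\|)$. Weyl's inequalities for singular values give
\[
|\delta|\leq\big(1+\|K_1\|+\|K_2\|\big)^r\exp\|K_1\|_{\mathrm{tr}}.
\]
So $\delta$ has exponential type on $\operatorname{Re}s\geq1$ and, by the choice of $l$, it is $O(e^{|\operatorname{Im}s|})$ on the line $\operatorname{Re}s=1$. Carlson's theorem \cite[\textsection5.8]{titchmarsh} states that a holomorphic function of exponential type on this half-plane, which is $O(e^{c|\operatorname{Im}s|})$ on the boundary for some $c<\pi$ and vanishes at the positive integers, is zero. If $\delta$ vanished at all points with positive integer coordinates, applying this to one coordinate at a time would give $\delta\equiv0$. Hence $\delta(\sigma)\neq0$ at one such point, and there $\mathcal G_\sigma$ is injective.
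\end{proof}

\section{Critical values on products with hyperbolic manifolds}\label{sec:var}

Let $\Sigma$ be a $d$-dimensional block, and let $N$ be a closed manifold with constant scalar curvature $\scal_N>d(d-1)$. The product metric $g$ on $N\times\Sigma$ has $\scal_g=\scal_N-d(d-1)>0$. Set
\[
m=\dim N+d,\quad p=\frac{m+2}{m-2},\quad \mu=\frac{(m-2)\,\scal_g}{4(m-1)},\quad\lambda=(p-1)\mu=\frac{\scal_g}{m-1}.
\]

\subsection{Variational setup}
For a positive function $u$ on $\Sigma$, the metric $u^{4/(m-2)}g$ has scalar curvature $\scal_g$ if and only if
\begin{equation}\label{eq:yamabe}
\Delta u+\mu u=\mu|u|^p.
\end{equation}
We impose Neumann conditions, so that solutions extend by reflection to the double of $\Sigma$ if $\partial\Sigma\neq\emptyset$. Since $d<m$, the embedding $H^1(\Sigma)\hookrightarrow L^{p+1}(\Sigma)$ is compact. Writing $\|u\|^2=\int_\Sigma(|\nabla u|^2+\mu u^2)$, solutions are the critical points of the $C^2$ functional
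\[
E\colon H^1(\Sigma)\to\R,\qquad E(u)=\frac m{2\mu}\|u\|^2-\frac m{p+1}\int_\Sigma|u|^pu.
\]
Nonzero solutions are positive and smooth, and satisfy $E(u)=\int_\Sigma u^{p+1}$. So, after $u^{4/(m-2)}g$ is rescaled to have the same volume as $g$, its scalar curvature is
\begin{equation}\label{eq:scal}
\scal_g\,\big(E(u)/\Vol(\Sigma)\big)^{2/m}.
\end{equation}

Let $V_n=V_n(\Sigma)$ be the span of the Neumann eigenfunctions with eigenvalue $\leq n$. We also recall a consequence of the \L ojasiewicz--Simon inequality \cite[Thm~3]{simon}:
\begin{itemize}
\item[(S)] On a closed manifold, $\int u^{p+1}$ is locally constant on the set of positive solutions of \eqref{eq:yamabe}, with the $C^\infty$ topology.
\end{itemize}

\begin{lemma}\label{lem:ps}
The functionals $E$ and $E|_{V_n}$ satisfy the Palais--Smale condition. The critical values of $E$ have no accumulation point. If a compact interval contains no critical value of $E$, then it contains no critical value of $E|_{V_n}$ for large $n$.
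\end{lemma}

\begin{proof}
By homogeneity,
\begin{equation}\label{eq:homog}
(p+1)E(u)-\dd E(u)u=\tfrac{m(p-1)}{2\mu}\|u\|^2.
\end{equation}
Hence Palais--Smale sequences are bounded, and so are sequences of critical points of $E|_{V_n}$, $n\to\infty$, with bounded energy. The gradient of $E$ is a multiple of the identity plus a compact map, and the projections onto $V_n$ converge strongly to the identity. So sequences of both kinds subconverge, those of the second kind to critical points of $E$. This proves the first and last claims. By elliptic regularity, solutions with bounded energy form a compact set, on whose positive part the $H^1$ and $C^\infty$ topologies agree. Since $0$ is an isolated solution, the second claim follows from (S).
\end{proof}

\subsection{Homology of sublevel sets}
Set $X^c=X^c(\Sigma)=\{u\in H^1(\Sigma):E(u)<c\}$, and let $\widetilde H_*$ denote reduced homology with $\Z_2$ coefficients. We call a nonempty open interval $I\subset(0,\infty)$ \emph{essential} if $\widetilde H_*(X^c)\to\widetilde H_*(X^{c'})$ is nonzero for all $c\leq c'$ in $I$.

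\begin{proposition}\label{prop:essential}
There is an essential interval with endpoint $0$. If $\lambda\notin\spec(\Sigma)$, there is also an essential interval with endpoint $\Vol(\Sigma)$.
\end{proposition}

\begin{proof}
On a small sphere around $0$ we have $E\geq\varepsilon>0$. So, for $0<c<\varepsilon$, the function $0$ and a large constant function lie in different components of $X^c$. This proves the first claim.

The critical point $1$ has energy $c_1=\Vol(\Sigma)$, and its Hessian is a positive multiple of the form $q$ of Section~\ref{sec:spec}. If $\lambda\notin\spec(\Sigma)$, then $H^1(\Sigma)=H^-\oplus H^+$, where $1\leq i=\dim H^-<\infty$, and there are $\rho,\kappa>0$ such that
\[
E(1+x)\leq c_1-\kappa\|x\|^2,\qquad E(1+y)\geq c_1+\kappa\|y\|^2
\]
for all $x\in H^-$ and $y\in H^+$ of norm $\leq\rho$. We may assume $\varepsilon=\kappa\rho^2<c_1$. Let $D^\pm\subset1+H^\pm$ be the closed balls of radius $\rho$ around $1$. If $\partial D^-$ is nonzero in $\widetilde H_{i-1}(X^c)$ for all $c\in(c_1-\varepsilon,c_1)$, then this interval is essential.

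Otherwise, $\partial D^-$ bounds a chain in $X^c$ for some $c<c_1$. Adding $D^-$ to it gives an $i$-cycle in $\{E\leq c_1\}$ that meets $D^+$ only at $1$, transversally. For $c'\in(c_1,c_1+\varepsilon)$, the set $D^+\cap X^{c'}$ is disjoint from $\partial D^+$, so it is a relatively closed submanifold of $X^{c'}$ of codimension $i$, without boundary. The cycle has intersection number $1$ with it, and is therefore nonzero in $\widetilde H_i(X^{c'})$. Thus $(c_1,c_1+\varepsilon)$ is essential.
\end{proof}

Homology classes of sublevel sets, however, only survive for a range of energies that is bounded independently of the volume.

\begin{proposition}\label{prop:displace}
There is $C>0$ such that the maps
\[
\widetilde H_*(X^c)\to\widetilde H_*(X^{c+C})\quad\text{and}\quad\widetilde H_*(X^c\cap V_n)\to\widetilde H_*(X^{c+C}\cap V_n)
\]
vanish for all $c$ and all large $n$. The constant $C$ depends on $\Sigma$ only through the radius of one ball embedded in its interior. If $\Sigma$ is a closed oriented surface with a simple closed geodesic of small length $\ell$, one can take $C=O(\ell)$.
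\end{proposition}

\begin{proof}
Let $p'=p/(p-1)$. Suppose $\varphi\geq0$ is a nonzero smooth function that satisfies the Neumann condition, and such that
\[
a(\varphi)=\int_{\{\varphi>0\}}|\Delta\varphi+\mu\varphi|^{p'}\varphi^{1-p'}<\infty.
\]
By the inequalities of Young and H\"older, for all $w\in H^1(\Sigma)$,
\begin{align*}
\frac\mu m\,\dd E(w)\varphi&=\int w(\Delta\varphi+\mu\varphi)-\mu\int|w|^p\varphi\\
&\leq C_0\,a(\varphi)-\frac\mu2\Big(\int\varphi\Big)^{1-p}\Big|\int w\varphi\Big|^p,
\end{align*}
where $C_0$ depends only on $p$ and $\mu$. Taking $w=u+t\varphi$ and $t_u=-\int u\varphi/\int\varphi^2$, we get
\[
\tfrac{\dd}{\dd t}E(u+t\varphi)\leq A_1-A_2|t-t_u|^p,
\]
where $A_1$ and $A_2$ are fixed multiples of $a(\varphi)$ and $(\int\varphi)^{1-p}(\int\varphi^2)^p$. Consequently,
\[
E(u+t\varphi)\leq E(u)+C(\varphi)\quad\text{for all }t\geq0,\qquad C(\varphi)=2A_1(A_1/A_2)^{1/p},
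\]
and $E(u+t\varphi)\to-\infty$ as $t\to\infty$, uniformly for bounded $u$. Translation by $t\varphi$ thus moves any compact subset of $X^c$, within $X^{c+C(\varphi)}$, into a ball contained in $X^c$. So the inclusion $X^c\subset X^{c+C(\varphi)}$ is zero on reduced homology. If $\varphi\in V_n$, the same holds inside $V_n$.

Take $\varphi=\zeta^j$, where $\zeta\geq0$ is a radial bump function supported in an embedded ball, and $j\geq2p'$ is an integer. The integrand of $a(\varphi)$ is $O(\zeta^{j-2p'})$, so $C(\varphi)$ is finite and depends only on the ball. By dominated convergence, $C(\varphi+\eta)\to C(\varphi)$ as the constant $\eta$ decreases to $0$. The projections of the positive function $\varphi+\eta$ onto $V_n$ converge to it in $C^2$. Hence $C=2C(\varphi)$ works for all large $n$.

A short geodesic has an embedded collar $[-1,1]\times\R/\Z$ with metric $\dd\varrho^2+\ell^2\cosh^2\!\varrho\,\dd\theta^2$. If $\zeta$ is a fixed bump function of $\varrho$, then $a(\varphi)$, $\int\varphi$ and $\int\varphi^2$ are proportional to $\ell$, and so are $A_1$, $A_2$ and $C(\varphi)$.
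\end{proof}

\subsection{Coverings and pinching}
Suppose $\Sigma$ has distinct boundary components $F$ and $F'$. Let $\Sigma_j$ be the block obtained by gluing together the two ends of the chain of length $2^j$ associated to $(\Sigma,F,F')$. The dihedral group $G_j$ of order $2^{j+1}$ acts isometrically on $\Sigma_j$, with quotient $\Sigma$.

\begin{theorem}\label{thm:covers}
There is $C>0$ such that, for every $j\geq1$ and every $c$ in an essential interval for $\Sigma$, there is a positive solution $u$ of \eqref{eq:yamabe} on $\Sigma_j$ with
\[
0\leq\frac{E(u)}{\Vol(\Sigma_j)}-\frac c{\Vol(\Sigma)}\leq\frac C{\Vol(\Sigma_j)}.
\]
\end{theorem}

\begin{proof}
Every $\Sigma_j$ contains a copy of the interior of $\Sigma$, so Proposition~\ref{prop:displace} holds on all of them with the same $C$. Set $b=|G_j|\,c>0$. We must show that $E$ has a critical value in $[b,b+C]$ on $\Sigma_j$. Suppose not. By Lemma~\ref{lem:ps} and the deformation lemma, for large $n$ the inclusion
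\[
X^b(\Sigma_j)\cap V_n(\Sigma_j)\subset X^{b+C}(\Sigma_j)\cap V_n(\Sigma_j)
\]
is a homotopy equivalence. It is zero on reduced homology, so the first set is $\Z_2$-acyclic.

Smith's theorem \cite[Ch.~III]{bredon} states that if a finite $2$-group acts smoothly on a finite-dimensional $\Z_2$-acyclic manifold, then its fixed point set is $\Z_2$-acyclic. The $G_j$-invariant functions on $\Sigma_j$ are the lifts of functions on $\Sigma$, and lifting multiplies $E$ by $|G_j|$. Therefore $X^c(\Sigma)\cap V_n(\Sigma)$ is $\Z_2$-acyclic for all large $n$. Any cycle in the open set $X^c(\Sigma)$ is homotopic in this set to its projection onto $V_n(\Sigma)$, if $n$ is large. Hence $\widetilde H_*(X^c(\Sigma))=0$, contrary to the choice of $c$.
\end{proof}

For surfaces, pinching can replace coverings, and prescribes the critical value exactly.

\begin{theorem}\label{thm:pinch}
Let $(\Sigma,h_0)$ be a closed oriented hyperbolic surface, and let $I$ be an essential interval that contains no critical value of $E$. Then every $c\in I$, with at most one exception, is a critical value of the functional of $(\Sigma,h)$ for uncountably many points $[h]$ of Teichm\"uller space.
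\end{theorem}

\begin{proof}
Suppose that $c<c'$ are two exceptions. The points at which $c$ or $c'$ is a critical value form a countable set, which does not contain $[h_0]$. Teichm\"uller space is diffeomorphic to a Euclidean space of dimension at least $6$. So there is a smooth path $h_t$, $t\in[0,1]$, of hyperbolic metrics that avoids this set, and such that $h_1$ has a simple closed geodesic as short as we wish. Denote the functionals and their sublevel sets by $E_t$ and $X_t^c$. By Proposition~\ref{prop:displace}, we may assume that $\widetilde H_*(X_1^c)\to\widetilde H_*(X_1^{c'})$ is zero.

By Moser's theorem, we may also assume that all $h_t$ have the same area form. Then $|\partial_tE_t(u)|=O(\|u\|^2)$, where norms and gradients refer to $h_0$. By \eqref{eq:homog} and the Palais--Smale condition, there is $\varepsilon>0$ such that $\|\nabla E_t(u)\|\geq\varepsilon(1+\|u\|)$ whenever $E_t(u)$ is within $\varepsilon$ of $c$ or $c'$. Let $\chi$ be a cutoff function supported in this range of values, and equal to $1$ near $c$ and $c'$. The equation
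\[
\dot u=-\chi(E_t(u))\,\partial_tE_t(u)\,\frac{\nabla E_t(u)}{\|\nabla E_t(u)\|^2}
\]
has a locally Lipschitz right-hand side of at most linear growth, so its flow exists for $t\in[0,1]$. Along it, $E_t(u)$ is constant whenever it is near $c$ or $c'$. The flow thus gives a homeomorphism of pairs $(X_0^{c'},X_0^c)\cong(X_1^{c'},X_1^c)$, contradicting that $I$ is essential.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We now take $N=\S^{m-k-1}$ and $d=k+1$, so that $\scal_g=\scal_{m,k}>0$ and $\lambda=m-2k-2$. Each positive solution of \eqref{eq:yamabe} on a block gives one on a closed hyperbolic manifold, by doubling if necessary. The corresponding metric lifts to a complete metric on $\S^{m-k-1}\times\H^{k+1}\cong\S^m\setminus\S^k$. After scaling, this is a periodic solution with scalar curvature \eqref{eq:scal}.

Conversely, the sign of a constant scalar curvature is a conformal invariant on closed manifolds. So every periodic solution is a multiple of a metric $u^{4/(m-2)}\gpr$, where $u$ is a positive solution of \eqref{eq:yamabe} on some $\S^{m-k-1}\times\Sigma$. Its scalar curvature is $\scal_{m,k}$ times the power $2/m$ of the average of $u^{p+1}$.

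\begin{lemma}\label{lem:invariant}
If two periodic solutions are homothetic, then their functions $u$ differ by an isometry of $\gpr$, and their scalar curvatures are equal.
\end{lemma}

\begin{proof}
A homothety between two metrics $u^{4/(m-2)}\gpr$ of scalar curvature $\scal_{m,k}$ is an isometry. By Liouville's theorem, it is a M\"obius transformation that preserves $\S^k$, that is, an element of $\Iso(\S^{m-k-1})\times\Iso(\H^{k+1})$. This proves the first claim.

It remains to check that the average of $u^{p+1}$ does not depend on the compact quotient. Averaging over $\S^{m-k-1}$ gives a function on $\H^{k+1}$. By (B), either it is constant, or its stabilizer is a lattice, in which all its period lattices have finite index. The claim follows in both cases.
\end{proof}

Suppose first that $k\geq2$. By Theorem~\ref{thm:avoid}, there is a block $\Sigma$ with at least two boundary components and $m-2k-2\notin\spec(\Sigma)$. Proposition~\ref{prop:essential} gives essential intervals with endpoints $0$ and $\Vol(\Sigma)$. Let $I_0$ and $I_1$ be their images under
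\begin{equation}\label{eq:map}
c\mapsto\scal_{m,k}\,\big(c/\Vol(\Sigma)\big)^{2/m}.
\end{equation}
Since $\Vol(\Sigma_j)\to\infty$, Theorem~\ref{thm:covers} and \eqref{eq:scal} prove (i). By Lemma~\ref{lem:invariant}, solutions with different scalar curvatures are not homothetic, which gives the first assertion of the theorem.

By Mostow rigidity, there are countably many closed hyperbolic manifolds $\Sigma$ of dimension $k+1\geq3$. For each one, the positive solutions of \eqref{eq:yamabe} on $\S^{m-k-1}\times\Sigma$ form a separable metrizable space, on which $\int u^{p+1}$ is locally constant by (S). It therefore takes countably many values, proving (iii).

Suppose now that $k=1$. By \cite[Prop.~2.3]{bps}, any number greater than $\frac14$ is absent from the spectrum of an open and dense set of hyperbolic metrics on a closed oriented surface of genus $\geq2$. So we may choose such a surface $\Sigma$ with $m-4\notin\spec(\Sigma)$. Take the two essential intervals of Proposition~\ref{prop:essential}, and shrink them toward $0$ and $\Vol(\Sigma)$, first to exclude all critical values (Lemma~\ref{lem:ps}), and then to exclude the exceptional value of Theorem~\ref{thm:pinch}. Let $I_0$ and $I_1$ be their images under \eqref{eq:map}.

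All hyperbolic metrics on $\Sigma$ have the same area. Hence each number in $I_0\cup I_1$ is the scalar curvature of a periodic solution lifted from $\S^{m-2}\times(\Sigma,h)$, for uncountably many $[h]$. These solutions have $E(u)\neq\Vol(\Sigma)$, so $u$ is not constant. By (B), its stabilizer in $\Iso(\H^2)$ is a lattice, which has countably many subgroups of finite index. Each isometry class of surfaces corresponds to countably many points of Teichm\"uller space. Thus, by Lemma~\ref{lem:invariant}, each homothety class accounts for only countably many $[h]$. This proves (ii), and with it the remaining claims for $k=1$.\qed

\begin{remark}
The estimate in Theorem~\ref{thm:covers} also counts solutions. For every $1\leq k<(m-2)/2$ and every neighborhood of $\scal_{m,k}$, there is $c>0$ such that, for large $j$, the block $\Sigma_j$ built from Theorem~\ref{thm:avoid} carries at least $c\Vol(\Sigma_j)$ pairwise nonhomothetic solutions with scalar curvature in that neighborhood. The arguments of \cite{bp,acpw} give one new solution per level of a tower of coverings, hence a number that is logarithmic in the volume.
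\end{remark}

\begin{remark}\label{rem:open}
Two stronger statements are not proved here. First, we do not know whether the scalar curvatures of periodic solutions are dense in the whole interval $(0,\scal_{m,k})$; the alternative in Proposition~\ref{prop:essential} does not decide on which side of $\scal_{m,k}$ the interval $I_1$ lies. Second, the branches found in \cite{bps} for $k=1$ have conformal factors that converge uniformly to $1$, and we do not know whether nontrivial periodic solutions with this property exist for $k\geq2$. Note also that (iii) does not exclude a continuum of nonhomothetic solutions with the same scalar curvature.
\end{remark}

\begin{thebibliography}{99}

\bibitem{acpw} J. H. Andrade, J. S. Case, P. Piccione and J. Wei, \emph{Nonhomothetic complete periodic metrics with constant scalar curvature}, arXiv:2510.04351.

\bibitem{bt} M. Belolipetsky and S. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. 11 (2011), 1455--1469.

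\bibitem{bp} R. G. Bettiol and P. Piccione, \emph{Infinitely many solutions to the Yamabe problem on noncompact manifolds}, Ann. Inst. Fourier 68 (2018), 589--609.

\bibitem{bps} R. G. Bettiol, P. Piccione and B. Santoro, \emph{Bifurcation of periodic solutions to the singular Yamabe problem on spheres}, J. Differential Geom. 103 (2016), 191--205.

\bibitem{bognar} J. Bogn\'ar, \emph{Indefinite inner product spaces}, Springer, 1974.

\bibitem{bredon} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{friedlander} L. Friedlander, \emph{On the spectrum of a class of second order periodic elliptic differential operators}, Comm. Math. Phys. 229 (2002), 49--55.

\bibitem{gps} M. Gromov and I. Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES 66 (1988), 93--103.

\bibitem{mp} R. Mazzeo and F. Pacard, \emph{A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. 44 (1996), 331--370.

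\bibitem{ms} R. Mazzeo and N. Smale, \emph{Conformally flat metrics of constant positive scalar curvature on subdomains of the sphere}, J. Differential Geom. 34 (1991), 581--621.

\bibitem{morris} D. W. Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem{schoen} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988), 317--392.

\bibitem{sy} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988), 47--71.

\bibitem{shelukhin} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. 195 (2022), 775--839.

\bibitem{simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{titchmarsh} E. C. Titchmarsh, \emph{The theory of functions}, 2nd ed., Oxford University Press, 1939.

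\bibitem{usher} M. Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. 184 (2011), 1--57.

\end{thebibliography}

\end{document}
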